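# The logarithmic Picard variety in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the algebraically trivial logarithmic line bundles of bounded monodromy on a projective, vertical, saturated, log smooth family form a log abelian variety. The relative dimension is arbitrary, and the base need not be reduced or log regular. Outside characteristic zero we assume that the fibres have reduced Picard schemes. We deduce proper, modular compactifications of the relative Picard functor, which extend the fine compactified Jacobians of nodal curves to all dimensions.

## 1. Introduction

### Previous results

The relative Picard functor of a degenerating family is in general neither separated nor universally closed. For nodal curves there are two remedies.

- Stability conditions give compactified Jacobians [OS, Cap1, Es]. In the nondegenerate case these compactify Néron models [Cap2].
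- Logarithmic line bundles, proposed by Kato and Illusie [Il] and studied by Kajiwara [Ka], give a canonical proper group. Molcho and Wise [MW] proved that it is a log abelian variety in the sense of Kajiwara–Kato–Nakayama [KKN2].

Molcho and Wise leave the higher-dimensional case open, including the analogue of their bounded monodromy condition. The following is known in higher dimension.

- Kajiwara, Kato and Nakayama constructed complex analytic log Picard varieties by Hodge theory [KKNp].
- Olsson proved an algebraicity theorem with the log structure of the base held fixed [Ol]. The resulting space is not proper in general.
- Over a discretely valued field, Hartl and Lütkebohmert uniformized the Picard variety of the generic fibre [HaL]; see also [Li].
- Moduli spaces of sheaves [AlK, Si] give projective compactifications, with little control of their local structure.
- Chowdhury [Ch] proposed a higher-dimensional version of Caporaso's stability. She proved existence and weak uniqueness of limits in one-parameter families with smooth total space whose dual graph is a tree. She asked for a proper moduli space and for an analogue of quasistable curves.

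We establish both remedies in every dimension.

### The log Picard variety

All log structures are fine and saturated (fs), and cohomology is étale. Let $S$ be a log scheme whose underlying scheme is excellent. Throughout, $f:X\to S$ is **projective, log smooth, saturated and vertical, with geometrically connected fibres** of dimension $d\ge1$. Examples are semistable degenerations, their products and base changes, and weakly semistable morphisms [AK] without horizontal boundary. We also assume:

**(R)** The Picard schemes of the geometric fibres are reduced.

This is automatic in characteristic zero. It is needed in Theorem A even when $f$ is smooth.

For a log scheme $T\to S$, put $\mathcal K=(f^*M_T)^{gp}$ and $\mathcal R=M_{X_T}^{gp}/\mathcal K$. There are exact sequences
$$0\to\mathbb G_m\to\mathcal K\to f^{-1}\overline M_T^{gp}\to0,\qquad 0\to\mathcal K\to M_{X_T}^{gp}\to\mathcal R\to0. \tag{1}$$

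A *log point* $t$ is the spectrum of a separably closed field $k$ with a log structure. Write $Q=\overline M_t$. For $t\to S$, put $N_t=H^1(X_t,\mathbb Z)$. A splitting $M_t^{gp}=k^*\oplus Q^{gp}$ gives
$$H^1(X_t,\mathcal K)=\operatorname{Pic}(X_t)\oplus(N_t\otimes Q^{gp}).$$
We call the second component the *monodromy*. Write the connecting map on $H^0(X_t,\mathcal R)$ as $u(y)=(L_y,b(y))$, and set
$$Y_t=\{y: L_y\text{ is algebraically trivial}\}.$$

**Definition.** An element $\mu\in N_t\otimes Q^{gp}$ is *bounded* if $\ell(\mu)\in\ell b(Y_t\otimes\mathbb Q)$ for every homomorphism $\ell:Q\to\mathbb N$. Let $E(t)$ be the group of pairs $(L,\mu)$ with $L$ algebraically trivial and $\mu$ bounded. Define
$$A=\operatorname{LogPic}^0_{X/S}$$
to be the subsheaf of the sheafification of $T\mapsto H^1(X_T,M^{gp}_{X_T})$ consisting of the classes that come from $E(t)$ at every geometric point $t$ of $T$.

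Changing the splitting changes $L$ by an element of the image of $N_t\otimes k^*$, so these definitions do not depend on it. The sheaf $A$ commutes with base change. For curves it is the log Jacobian of [MW].

**Theorem A.** *The sheaf $A$ is a log abelian variety over $S$, with semi-abelian part $G=\operatorname{Pic}^0_{X/S}$. On an étale neighbourhood of a geometric point $s$ there is an exact sequence*
$$0\to G\to A\to \mathcal Hom(N_s^\vee,\mathbb G_{m,\log}/\mathbb G_m)^{(Y_s)}/\overline{Y}_s\to0,$$
*and restriction to a suitable complete intersection curve embeds $A$ in the log Jacobian of that curve.*

The notation is recalled in (F5) below.

### Compactified Picard spaces

Fix a relatively ample line bundle $H$ and any line bundle $L_0$ on $X$. For a union $W$ of components of a geometric fibre, let $W^c$ be the union of the other components, and put
$$\deg_WL=L\cdot H^{d-1}\cdot W,\qquad \delta_W=H^{d-1}\cdot[W\cap W^c]_{d-1}.$$

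A *stability parameter* $\theta$ assigns a real number to each component of each geometric fibre, with total $\deg L_0$. Near each $s$, the number on a component of a nearby fibre must be the sum of the numbers on the components of $X_s$ into which it degenerates. Write $\theta_W$ for the sum over $W$.

We call $\theta$ *nondegenerate* if $\theta_W-\delta_W/2\notin\mathbb Z$ for all proper nonempty $W$. Such parameters always exist étale locally. They exist globally if, for example, $2\deg L_0$ is prime to the fibre degree $H^d$: take $\theta_W$ proportional to $H^d\cdot W$.

A line bundle is *$\theta$-stable* if $\deg_WL>\theta_W-\delta_W/2$ for all such $W$. Section 8 extends this condition to log line bundles.

**Theorem B.** *Let $\theta$ be nondegenerate.*

1. *The $\theta$-stable log line bundles in $L_0\cdot A$ are represented by a log algebraic space $\overline P_\theta$, proper and log smooth over $S$. Its formation commutes with fs base change. Over the locus of smooth fibres it is $L_0\cdot\operatorname{Pic}^0_{X/S}$.*

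2. *Suppose $X$ is strictly semistable over an excellent strictly henselian discrete valuation ring, with arbitrary dual complex. Then the stable line bundles form an open subspace of $\overline P_\theta$, which is the Néron model of the generic fibre of $\overline P_\theta$. Its component group is $N_s/b(Y_s)$.*

3. *Suppose $f$ has normal crossings, with local log model $x_1\cdots x_r=\lambda$. Then a stable log line bundle over $T$ is, locally on $T$, a line bundle on a canonical modification of $X_T$. This modification is flat over $T$ with reduced fibres, and is given locally in $\mathbb P^{r-1}$ by*
$$x_iz_i=a_iz_{i+1}\quad(i\in\mathbb Z/r),\qquad a_1\cdots a_r=\lambda .$$
*If the monoids $\overline M_{S,s}$ are free, then $\overline P_\theta$ is flat over $S$.*

For curves, the modifications in (3) are Caporaso's quasistable curves. The comparison with Chowdhury's condition is at the end of §8. We do not treat degenerate $\theta$.

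Three difficulties in Theorem A are absent for curves. The lattice $Y_t$ might be too small (§4). Lifting a class from a fibre is obstructed by $H^2(\mathbb G_m)$ (§5). Finally, $Y_t$ might acquire new elements on nearby fibres (§6).

## 2. Conventions and quoted results

Geometric points carry the pulled-back log structure. "Near $t$" means on an étale neighbourhood. A homomorphism $\ell:Q\to\mathbb N$ is *local* if $\ell^{-1}(0)=0$. We order $Q^{gp}$ by $Q$.

**(F1) Local structure** [Og, Ts]. The morphism $f$ is flat with reduced Cohen–Macaulay fibres. The scheme underlying $X_T$ is the usual fibre product. The sheaf $\mathcal R$ has free stalks and commutes with base change.

The open set $X^\circ=\{\operatorname{rk}\mathcal R\le1\}$ has complement of codimension at least two in each fibre. On it, $f$ is either smooth or locally smooth over a node $xx'=\lambda$.

Each branch of a fibre at a point $x$ is locally smooth over an affine toric variety with character lattice $\mathcal R_x$, with $x$ lying over the fixed point. The toric boundary is cut out by the other branches, and $L_y$ restricts on the branch to $\mathcal O(-\operatorname{div}y)$.

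The dual graph $\Gamma(X_t)$ has a vertex for each component $X_v$. It has an edge for each component $D_e$ of the singular locus, of length $\lambda_e\in Q\setminus0$. For an oriented edge $e:v\to w$, let $y_e$ be the coefficient of $D_e$ in $\operatorname{div}y$ on $X_v$.

A torsor under a constant lattice has sections $h_v$ on the normalized components. We represent it by the cochain $c_e=h_v-h_w$. In particular, $b(y)$ is represented by $(\lambda_ey_e)$. If the two branches along $D_e$ are exchanged by monodromy, then $y_e=c_e=0$.

**(F2) Proper base change in degree zero** (SGA4 XII 5.1). For any étale sheaf of sets on $X_T$, a section over a geometric fibre $X_t$ extends to a unique germ near $t$. In particular, a torsor trivial on $X_t$ is trivial near $t$.

**(F3) Picard schemes.** The functor $\operatorname{Pic}_{X/S}$ is an algebraic space (Artin). Néron–Severi groups are finitely generated, and a numerically trivial line bundle has an algebraically trivial power (SGA6 XIII). The maximal torus of $\operatorname{Pic}^0(X_t)$ is $N_t\otimes\mathbb G_m$ [Ge].

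**(F4) Algebraization** ([BHL]; see [KM, Lemma 3.1] and [BP]). Let $Z$ be proper over a complete noetherian local ring. A compatible system of sections of a $\mathbb G_m$-gerbe on $Z$ over the thickenings of the closed fibre comes from a section over $Z$.

**(F5) Log abelian varieties** [KKN2]. Let $G$ be semi-abelian over a log point, with torus $N\otimes\mathbb G_m$. Let $G_{\log}$ be its pushout to $N\otimes\mathbb G_{m,\log}$. A *log 1-motive* is a homomorphism from a lattice $Y$ to $G_{\log}$. It induces $b:Y\to N\otimes Q^{gp}$.

A *polarization* is a morphism to the dual log 1-motive which induces:

- a polarization of the abelian quotient of $G$;
- a finite-index injection $\phi:Y\to N^\vee$ with $\langle\phi(y),b(y)\rangle\in Q\setminus0$ for $y\ne0$;
- the transpose of $\phi$ on tori.

The superscript $(Y)$ imposes the following condition on the monodromy $\mu$ at each geometric point: for every $\chi\in N^\vee$ there are $y,y'\in Y$ with
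$$\langle\chi,b(y)\rangle\le\langle\chi,\mu\rangle\le\langle\chi,b(y')\rangle. \tag{2}$$

A sheaf $A$ is a *log abelian variety* if the following hold [KKN2, 4.1].

1. Its restriction to log schemes over each geometric point is $G_{\log}^{(Y)}/Y$ for a polarizable log 1-motive.
2. Étale locally it is an extension of $\mathcal Hom(N^\vee,\mathbb G_{m,\log}/\mathbb G_m)^{(Y)}/\overline Y$ by a semi-abelian scheme, for an admissible pairing. Here $\overline Y$ is the image of $Y$.
3. Its diagonal is represented by finite morphisms.

Admissibility is recalled in Lemma 3. We also use the theorem on proper models [KKN4, Theorems 8.1 and 17.1]. Put $\sigma=\operatorname{Hom}(\overline M_s,\mathbb R_{\ge0})$ and
$$\mathcal C=\{(\ell,\nu):\ell\in\sigma,\ \nu\in\ell b(Y_{\mathbb R})\}.$$
Let $\Sigma$ be a rational fan with support $\mathcal C$, stable under translation by $Y$, with finitely many orbits. Consider the sections of $A$ such that, at each geometric point, a single cone of $\Sigma$ contains all the $(\ell,\ell(\mu))$. Near $s$ they are represented by a proper log smooth algebraic space $A^{(\Sigma)}$. It is modelled smooth locally on the toric morphisms $\tau\to\sigma$, for $\tau\in\Sigma$.

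**(F6) Curves** [Ka, MW]. Theorem A holds for a log curve $C/S$. We mark its objects with a subscript $C$. Thus $Y_C=H_1(\Gamma(C),\mathbb Z)$ and $N_C=H^1(\Gamma(C),\mathbb Z)$, and over a log point $[Y_C\to G_{C,\log}]$ is polarizable.

Finally we use an elementary criterion.

**(F7)** A subset of a noetherian scheme is a neighbourhood of $s$ if it contains a nonempty open subset of every irreducible closed set through $s$. To see this, consider a component through $s$ of the closure of its complement.

## 3. Restriction to curves

Fix a geometric point $s$ of $S$. General hypersurfaces of large degrees $m_1,\dots,m_{d-1}$ cut out a curve in $X_s^\circ$, transverse to the smooth locus and to the $D_e$. Their equations lift near $s$. By (F1) and properness, they define a log curve $C\subset X^\circ$ there. We call $C$ a *test curve*; if $d=1$ we take $C=X$.

Its fibres are connected, and they meet each normalized component in a smooth connected curve. So $\Gamma(C_t)$ is obtained from $\Gamma(X_t)$ by replacing each edge $e$ with $m_1\cdots m_{d-1}\deg D_e$ parallel edges.

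**Lemma 1.** *The functor $G=\operatorname{Pic}^0_{X/S}$ is open in $\operatorname{Pic}_{X/S}$, and smooth with semi-abelian fibres. If the $m_i$ are large, then $G\to G_C$ is a monomorphism near $s$. In particular $G$ is a semi-abelian scheme there, and $N_t$ is a saturated sublattice of $N_{C,t}$.*

*Proof.* Let $L$ range over a bounded family of line bundles on fibres, closed under inverses and containing $\mathcal O$. The fibres are Cohen–Macaulay. Serre duality and Serre vanishing therefore give $H^i(L\otimes H^{-m})=0$ for $i<d$ and all $m$ beyond a uniform bound.

By the Koszul complex, $H^0(X_t,L)\to H^0(C_t,L)$ is bijective and $H^1(X_t,\mathcal O)\to H^1(C_t,\mathcal O)$ is injective. If $L|_{C_t}$ is trivial, lift trivializations of it and of its inverse. Their product is a nonzero constant, so $L$ is trivial.

Apply this first to a single fibre. It embeds $\operatorname{Pic}^0(X_s)$ in $\operatorname{Pic}^0(C_s)$, so $\operatorname{Pic}^0(X_s)$ is semi-abelian by (R).

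For smoothness we use density of torsion points, an idea going back to Grothendieck; compare [KM, §4]. Let $B\to B/J$ be a small extension of artinian quotients of $\mathcal O^{sh}_{S,s}$, and assume that $\operatorname{Pic}^0$ is smooth over $B/J$. Take an affine étale chart carrying a Poincaré bundle, and lift the chart to a smooth affine $B$-scheme $U$.

The obstruction to lifting the bundle is a regular function on the reduced scheme $U_s$, with values in $H^2(X_s,\mathcal O)\otimes J$. It vanishes above torsion points of order $n$ invertible in the residue field, because $\mu_n$-torsors lift. These points are dense, so the obstruction is zero. The resulting map $U\to\operatorname{Pic}_{X_B/B}$ is étale by the fibrewise flatness criterion.

By induction, $\operatorname{Pic}_{X/S}$ is smooth along the identity components. Their union $G$ is then open and of finite type (EGA IV 15.6.5). Applying the first argument to the bounded family $G$ shows that $G\to G_C$ has trivial kernel on every fibre near $s$. It is therefore a monomorphism. The last assertion follows from (F3). ∎

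All test curves will be taken as in Lemma 1.

## 4. The monodromy pairing

In this section we work over a log point with monoid $Q$, and drop subscripts. A section of $\mathcal R$ is determined by its coefficients $y_e$, so $Y\to Y_C$ is injective. Evaluation of cohomology classes on cycles defines $\phi:Y\to N^\vee$, and
$$\langle\phi(y),b(y')\rangle=\sum_{e\in\Gamma(C)}y_ey'_e\lambda_e. \tag{3}$$

The next result is a form of the weight–monodromy theorem for $H^1$. We give a direct proof, which does not need a smoothing of $X$.

**Proposition 2.** *For every local $\ell:Q\to\mathbb N$, the map $\ell b:Y_{\mathbb Q}\to N_{\mathbb Q}$ is bijective.*

*Proof.* Injectivity follows from (3). This settles the case $d=1$, so assume $d\ge2$.

We may extend the field and base change along a multiple of $\ell$ to the standard log point. Barycentric subdivision and the combinatorial semistable reduction theorem [KKMS, Chapter III] then give a projective log modification $\pi:X'\to X$ with $X'$ strictly semistable. In this proof, $X_v$ and $D_e$ refer to $X'$, and $H$ is ample on $X'$.

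Let $\nu\in N$, and represent $\pi^*\nu$ by a cochain $c$. Its sum around each triangle of the dual complex is zero. Add a rational coboundary to make $c$ harmonic for the weights $D_e\cdot H^{d-1}$. After replacing $\nu$ by a multiple, $c$ is integral. Then the divisors
$$Z_v=\sum_{e\text{ from }v}c_eD_e\quad\text{on }X_v$$
satisfy $Z_v\cdot H^{d-1}=0$.

We claim that
$$\sum_vZ_v^2\cdot H^{d-2}=0. \tag{4}$$
By the triple point formula, the two normal bundles of $D_e$ have product $\mathcal O(-\text{triple locus})$. So the left side of (4) is a sum over the components of the triple locus. If $c$ takes the values $\alpha,\beta,\gamma$ around such a component, its contribution is its degree times
$$-(\alpha^2+\beta^2+\gamma^2)-2(\alpha\beta+\beta\gamma+\gamma\alpha)=-(\alpha+\beta+\gamma)^2=0.$$
This proves (4). By the Hodge index theorem, each term of (4) is nonpositive, and it vanishes only if $Z_v$ is numerically trivial. Hence every $Z_v$ is numerically trivial.

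On $X'$, sections of $\mathcal R$ are the same as integral cocycles on the dual complex. So $c$ defines a section $y'$ whose torsor of lifts to $\overline M^{gp}_{X'}$ is $\pi^*\nu$, and $L_{y'}$ is numerically trivial.

Trivialize $\nu$ near a point $x\in X$. Then $y'$ lifts to an integral piecewise linear function on the subdivision of $\operatorname{Hom}(\overline M_{X,x},\mathbb R_{\ge0})$. Its bend across an interior wall is, up to sign, the degree of $L_{y'}$ on the corresponding complete curve in $\pi^{-1}(x)$. All bends therefore vanish, and the function belongs to $\overline M_{X,x}^{gp}$.

By (F2), $y'$ descends to a section $y$ on $X$, together with the identification $b(y)=\nu$. The bundle $L_y$ is numerically trivial, so a multiple of $y$ lies in $Y$. ∎

In particular, $\phi$ is injective with finite cokernel.

**Lemma 3.** *The pairing $N^\vee\times Y\to Q^{gp}$ is admissible. Let $Q\to Q'$ be any homomorphism to a sharp fs monoid. Then $\mu\in N\otimes Q'^{gp}$ satisfies (2) if and only if $\ell(\mu)\in\ell b(Y_{\mathbb Q})$ for all $\ell:Q'\to\mathbb N$.*

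*Proof.* Identify $N^\vee_{\mathbb Q}$ with $Y_{\mathbb Q}$ by $\phi$. For a face $F$ of $Q$, let $Y_F\subset Y$ consist of the elements that pair with all of $Y$ into $F^{gp}$. By (3), these are the $y$ with $y_e=0$ whenever $\lambda_e\notin F$.

Admissibility asks that every $\ell:Q\to\mathbb R_{\ge0}$ induce a nondegenerate pairing on $(Y_F/Y_{F\cap\ker\ell})_{\mathbb R}$. By (3), this pairing is positive definite.

If $\mu$ satisfies (2), then every $\chi$ that annihilates $\ell b(Y)$ annihilates $\ell(\mu)$. Hence $\ell(\mu)\in\ell b(Y_{\mathbb Q})$.

Conversely, assume the latter condition. Given $\chi$, write $n\chi=\phi(y)$ with $n>0$, and let $q\in Q'$ be the image of $\langle\phi(y),b(y)\rangle$. If $\ell(q)=0$, then (3) shows that $\chi$ annihilates $\ell b(Y)$, and hence $\ell(\mu)$. Testing on the finitely many rays of the dual cone of $Q'$ gives
$$-mq\le\langle\chi,\mu\rangle\le mq\qquad(m\gg0).$$
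Since $mq=\langle\chi,b(mny)\rangle$, this is (2). ∎

We also need an integral comparison with the curve. Put
$$Y'=\{y\in Y_C: u_C(y)\in G(k)\oplus(N\otimes Q^{gp})\}\supset Y.$$
Proposition 2 and the injectivity of $\ell b_C$ give $Y'\subset Y_{\mathbb Q}$. Since $N$ is saturated in $N_C$, it follows that
$$Y'=\{y\in Y_C\cap Y_{\mathbb Q}:L_y\in G(k)\}.$$
Thus $Y'$, like $Y$ and $N$, is unchanged under morphisms of log points.

**Lemma 4.** *The test curve can be chosen so that $Y'=Y$.*

*Proof.* Let $Y^\sharp$ consist of the $y\in Y_{\mathbb Q}$ with all $y_e$ integral. It is independent of $C$ and contains $Y'$, and $Y^\sharp/Y$ is finite. Each $y\in Y^\sharp$ is a section of $\mathcal R$ on $X^\circ$, so it defines a line bundle $L_y$ there. Let $j:X^\circ\to X$ be the inclusion. Up to twists by $G$, the coherent $S_2$ sheaves $j_*L_y$ are finite in number.

For an $S_2$ sheaf of pure dimension at least two, $H^0$ and $H^1$ of sufficiently negative twists vanish, uniformly under twisting by $G$. This is the Enriques–Severi–Zariski lemma. Restriction to a general hypersurface preserves $S_2$ [HL, Corollary 1.1.14]. We can therefore choose the hypersurfaces successively so that
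$$H^0(X^\circ,L_y\otimes L)\xrightarrow{\ \sim\ }H^0(C,L_y\otimes L)\qquad(y\in Y^\sharp,\ L\in G(k)).$$

Let $y\in Y'$, so that $L_y|_C\cong L|_C$ for some $L\in G(k)$. Lifting this isomorphism and its inverse gives $L_y\cong L|_{X^\circ}$. So the Weil divisor $\operatorname{div}y$ is Cartier on every branch of $X$.

On an affine toric variety with a fixed point, the divisor of a rational character is Cartier at that point only if the character is integral. By (F1), $y$ is therefore a section of $\mathcal R$ on all of $X$. Since $X$ is $S_2$, we have $L_y\cong L$ on $X$. Hence $y\in Y$. ∎

## 5. Lifting from a fibre

Proper base change fails for $H^1$ with coefficients in $f^{-1}\overline M_T^{gp}$. We show that bounded classes nevertheless extend.

Let $t$ be a geometric point of any $T\to S$, and choose a chart $Q=\overline M_t\to M_T$ near $t$. For $\ell:Q\to\mathbb N$, let $T_\ell$ be the closed set on which all $q$ with $\ell(q)>0$ vanish. Then $\ell$ defines a map $\overline M_T^{gp}\to\mathbb Q_{T_\ell}$.

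Let $\ell_1,\dots,\ell_p$ generate the rays of the dual cone of $Q$. At a point $t'$, those $\ell_i$ with $t'\in T_{\ell_i}$ generate the dual cone of $\overline M_{t'}$. Hence
$$\overline M_T^{gp}\hookrightarrow\bigoplus_i\mathbb Q_{T_{\ell_i}}. \tag{5}$$
By (F2), every $y\in Y_t$ extends near $t$ to a section of $\mathcal R$. Write $y_{t'}$ for its restriction to $X_{t'}$.

**Lemma 5.** *A bounded $\mu\in N_t\otimes Q^{gp}$ extends to a unique germ $\tilde\mu$ of $R^1f_*f^{-1}\overline M_T^{gp}$. If $\ell(\mu)=\ell b(y)$ with $y\in Y_t\otimes\mathbb Q$, then*
$$\ell(\tilde\mu_{t'})=\ell b(y_{t'})\quad\text{for all }t'\in T_\ell\text{ near }t. \tag{6}$$

*Proof.* Let $\mathcal F\subset\mathcal F'$ be the pullback of (5) to $X_T$. Write $\ell_i(\mu)=\ell_ib(y_i)$. The connecting classes of the extended sections $y_i$ give an $\mathcal F'$-torsor $P$ near $t$. Its restriction to $X_t$ is induced by $\mu$.

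This reduction of structure group is a section of $P/\mathcal F$ over $X_t$. It extends by (F2), and the extension defines $\tilde\mu$. Uniqueness also follows from (F2). So does (6), because its two sides come from $\mathbb Q$-torsors on $X_{T_\ell}$ that agree on $X_t$. ∎

**Proposition 6.** *Let $T$ be local, excellent and strictly henselian, with closed point $t$. Let $E_T\subset H^1(X_T,\mathcal K)$ consist of the classes whose closed fibre lies in $E(t)$.*

*(a) Monodromy maps $E_T$ onto the bounded elements of $N_t\otimes Q^{gp}$, with kernel $G(T)$.*

*(b) For every $n\ge1$, each $g\in E_T$ becomes divisible by $n$ in $E_{T'}$ for some finite surjective local $T'\to T$.*

*(c) Each $g\in E_T$ lies in $E(t')$ at every geometric point $t'$ of $T$. In particular, $y_{t'}\in Y_{t'}$ for $y\in Y_t$.*

*Proof.* (a) The group $H^0(X_T,f^{-1}\overline M_T^{gp})=Q^{gp}$ lifts to $H^0(X_T,\mathcal K)$. So (1), (F2) and the openness of $G$ identify the kernel with $G(T)$.

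Let $\mu$ be bounded. The lifts of $\tilde\mu$ to a $\mathcal K$-torsor form a $\mathbb G_m$-gerbe on $X_T$. On the thickenings of $X_t$, the chart gives compatible splittings $\mathcal K=\mathbb G_m\oplus Q^{gp}$. So the pairs $(\mathcal O,\mu)$ are compatible sections of the gerbe.

By (F4), they come from a section over the completion of $T$. Artin–Popescu approximation gives a section over $T$ with the same closed fibre. This is the required class.

(b) Pass to $T\times_{\mathbb Z[Q]}\mathbb Z[\frac1nQ]$ and use (a) to lift the monodromy of $g$ divided by $n$ to a class $g_1$. Then $g-ng_1$ is a section of $G$. Multiplication by $n$ on $G$ is quasi-finite, flat and surjective. Since the base is henselian, this section becomes divisible by $n$ over a finite flat local cover.

(c) By (b), the line bundle component of $g_{t'}$ has a Néron–Severi class divisible by every $n$. This class is zero by (F3). Applying this to $g=u(y)$ gives $y_{t'}\in Y_{t'}$. Boundedness of the monodromy of $g_{t'}$ now follows from (6). ∎

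**Corollary 7.** *Let $T$ be of finite type over $S$, and let $g\in H^1(X_T,\mathcal K)$ satisfy $g_t\in E(t)$. Then the line bundle component of $g_{t'}$ is algebraically trivial for all $t'$ near $t$.*

*Proof.* Let $Z$ be an integral closed subscheme through $t$. The assertion holds at its generic point by Proposition 6(c). On a dominant étale $Z$-scheme, $\overline M$ is constant and $M^{gp}$ splits. There the line bundle components form a family, and algebraic triviality is open by Lemma 1. Apply (F7). ∎

## 6. The lattices in a family

Fix $s$, and choose a test curve with $Y'_s=Y_s$ by Lemma 4. By Corollary 7, after shrinking $S$ we have maps $Y_s\to Y_t\subset Y'_t$ for all geometric points $t$.

**Proposition 8.** *For all $t$ near $s$, the map $Y_s\to Y'_t$ is surjective. In particular, $Y_t=Y'_t$.*

*Proof.* Write $r_t$ for the common rank of $N_t$, $Y_t$ and $Y'_t$.

*Step 1: generizations.* Let $\eta\ne s$ be a generization of $s$, and fix $n\ge1$. Apply Proposition 6(b) to a basis of $Y_s$. This gives a finite cover $T$ of the strict localization at $s$ and a homomorphism $g:Y_s\to E_T$ with $ng(y)=u(y)$.

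Choose a complete discrete valuation ring $R$ with algebraically closed residue field and a local map $\operatorname{Spec}R\to T$ whose generic point lies over $\eta$. Give it the pulled-back log structure, and let $K$ be its fraction field.

The group $G_R[n]$ is quasi-finite, flat and separated. Its fibre at $t$ has order $n^{2\dim G_t-r_t}$. Its finite part $F$ therefore satisfies
$$[G[n](\overline K):F(\overline K)]\le n^{r_s-r_\eta}. \tag{7}$$

Let $\Lambda=\{y\in Y_s:y_\eta\in nY'_\eta\}$. For $y\in\Lambda$, put
$$\rho(y)=g(y)|_{C_{\overline K}}-u_C(y_\eta/n).$$
This is an $n$-torsion element of $G(\overline K)\oplus(N_\eta\otimes\overline M^{gp})$. So $\rho$ is a homomorphism $\Lambda\to G[n](\overline K)$.

We claim that $\rho^{-1}(F(\overline K))\subset nY_s$. Suppose $\rho(y)\in F(\overline K)$. After a finite extension of $R$, it extends to a section $a\in G(R)$. The image of $g(y)-a$ in $A_C(R)$ vanishes at the geometric generic point.

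The diagonal of $A_C$ is finite, so this image also vanishes at some log point over the closed point. There we have $(g(y)-a)|_C=u_C(y')$ for some $y'$. By definition, $y'\in Y'_s=Y_s$. Comparing monodromies and using Proposition 2 gives $y=ny'$. This proves the claim.

By (7), $[\Lambda:nY_s]\le n^{r_s-r_\eta}$. So the image of $Y_s$ in $Y'_\eta/nY'_\eta$ has order at least $n^{r_\eta}$, and is the whole group. As $n$ was arbitrary, $Y_s\to Y'_\eta$ is surjective.

*Step 2: a neighbourhood.* Let $Z$ be an integral closed subscheme through $s$, with generic point $\eta$. After a dominant étale base change, we may assume that $\Gamma(C_t)$, $\overline M$ and the toric rank $r_t$ are constant on $Z$, and that $M^{gp}$ splits.

By Step 1, $Y'_\eta\subset Y'_t$ inside the constant lattice $Y_C$. These groups have the same rank, so $Y'_t$ lies in the saturation of $Y'_\eta$. Choose representatives $y$ of the finitely many nonzero classes of this saturation modulo $Y'_\eta$. Each $L_y$ lies outside $G$ at $\eta$, and hence on a dense open subset of $Z$. On that subset $Y'_t=Y'_\eta$. Apply (F7). ∎

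## 7. Proof of Theorem A

Shrink $S$ so that Proposition 8 holds everywhere. We may also assume that each $\Gamma(C_t)$ is obtained from $\Gamma(C_s)$ by contracting the edges whose length vanishes at $t$. Put
$$V=\mathcal Hom(N_s^\vee,\mathbb G_{m,\log}/\mathbb G_m)^{(Y_s)}.$$

**Step 1: the stalks of $V$.** Let $t$ be a log point over $S$, with monoid $Q$. Contraction gives a split injection $\iota:N_{C,t}\to N_{C,s}$. The formula $b(y)=[\lambda_ey_e]$ shows that
$$\iota\, b_t(y_t)=b_s(y)\quad\text{in }N_{C,s}\otimes Q^{gp}\qquad(y\in Y_s). \tag{8}$$
By Propositions 2 and 8, $\iota(N_t)\subset N_s\otimes\mathbb Q$. By Lemma 1, $\iota$ therefore identifies $N_t$ with a saturated sublattice of $N_s$.

By Lemma 3, (8) and Proposition 8, an element $\mu\in N_s\otimes Q^{gp}$ lies in $V(t)$ exactly when $\ell(\mu)\in\ell b_t(Y_t\otimes\mathbb Q)$ for all $\ell$. This condition forces $\mu\in N_t\otimes Q^{gp}$. So $V(t)$ is the group of bounded elements at $t$.

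**Step 2: an extension of $V$.** Let $E\subset R^1f_*\mathcal K$ be the subsheaf of classes lying in $E(t)$ at all geometric points. We claim that

- a germ $g$ at $t$ with $g_t\in E(t)$ is a germ of $E$;
- there is an exact sequence $0\to G\to E\to V\to0$.

Let $\mu$ be the monodromy of $g_t$. With the $\ell_i$ of (5), write $\ell_i(\mu)=\ell_ib_s(y_i)$ with $y_i\in Y_s\otimes\mathbb Q$. By (6) and (8), the monodromy $\mu'$ at a nearby point $t'\in T_{\ell_i}$ satisfies $\ell_i(\mu')=\ell_i(\mu)$.

By (5), $\mu'$ is therefore the image of $\mu$ under $\overline M_t\to\overline M_{t'}$. So near $t$ the monodromies form a section of $V$. Together with Corollary 7, this proves the first claim when $T$ is of finite type over $S$.

For general $T$, a chart locally factors $T\to S$ as a strict morphism $T\to T_0$ followed by a morphism of finite type. Applying Proposition 6(a) on $T_0$, we lift any element of $V(t)$ to a germ $g_0$ of $E$. So $E\to V$ is surjective.

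If $g_0$ has the same monodromy as $g$, then $g-g_0$ is a line bundle near $t$ by (F2). It lies in $G$ near $t$ by Lemma 1. As in Proposition 6(a), $G\to E$ is injective. This proves both claims.

**Step 3: condition (2) of (F5).** Let $P$ be a germ of $A$ at $t$. On $X_t$ it has a reduction to a $\mathcal K$-torsor in $E(t)$. This reduction is a section of $P/\mathcal K$, so it extends by (F2). By Step 2, $E\to A$ is surjective.

By (1), the kernel has stalk $u(Y_t)$ at $t$. By Proposition 8, the kernel is therefore the image of the constant sheaf $Y_s$. It maps isomorphically to $\overline Y_s\subset V$, because each $b_t$ is injective on $Y_t$. Hence
$$0\to G\to A\to V/\overline Y_s\to0$$
is exact. The pairing is admissible by Lemma 3.

**Step 4: condition (1).** Take $S=s$. A class in $N_s$ and a section of $\mathbb G_{m,\log}$ define a $\mathcal K$-torsor. By (F3), this gives a map $G_{\log}^{(Y_s)}\to E$ of extensions of $V$ by $G$. It is an isomorphism, so $A=G_{\log}^{(Y_s)}/Y_s$.

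Restriction to $C$ is a morphism of log 1-motives. Pull back the polarization of (F6) along it. The induced lattice map is injective with finite cokernel and is positive, because $Y_s\hookrightarrow Y_{C,s}$ and $\operatorname{rk}Y_s=\operatorname{rk}N_s$. The induced map on tori is its transpose.

The map on abelian quotients induced by $G\hookrightarrow G_C$ has finite kernel. Indeed, the preimage in $G$ of that kernel embeds in a torus. So the pullback is a polarization.

**Step 5: the embedding and condition (3).** Suppose a germ $g$ of $E$ at $t$ maps to zero in $A_C$. Then $g_t|_C=u_C(y)$ for some $y\in Y'_t$. By Proposition 8, we may subtract an element of $u(Y_s)$ and assume that $g_t$ has zero monodromy.

Then $g$ is a germ of $G$. Both maps $G\to G_C\to A_C$ are injective, so $g=0$. Thus $A\to A_C$ is a monomorphism. The diagonal of $A$ is therefore a base change of the diagonal of $A_C$, and so is finite. ∎

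## 8. Proof of Theorem B

### Stability

The construction follows the one for graphs [OS, AP]. Give the edges of $\Gamma(X_t)$ the weights $\delta_e=D_e\cdot H^{d-1}$.

A *type* $I$ assigns to each oriented edge an interval $I_e$ of the form $\{n\}$ or $[n,n+1]$, with $n\in\mathbb Z$ and $I_{\bar e}=-I_e$. It is *stable* if, for every proper nonempty $W$,
$$\deg_WL_0+\sum_{e:W\to W^c}\delta_e\left(\min I_e+\tfrac12\right)>\theta_W. \tag{9}$$
A cochain $c$ *has type $I$* if $(\min I_e)\lambda_e\le c_e\le(\max I_e)\lambda_e$ for all $e$.

**Definition.** A section $L_0\cdot a$ of $L_0\cdot A$ is *$\theta$-stable* if, at every geometric point, the monodromy of $a$ is represented by a cochain of stable type.

This does not depend on the lift of $a$ to $E$. Indeed, translating $I$ by $y\in Y_t$ changes the left side of (9) by $-\deg_WL_y=0$.

Shrinking the intervals preserves (9), so we may always use the smallest type that a cochain has. We may therefore compute on the graph of a test curve, giving each edge the weight $1/(m_1\cdots m_{d-1})$.

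Adding (9) for $W$ and $W^c$ shows that every cut contains an edge with $I_e$ a point. So the edges with $I_e$ a point contain a spanning tree.

### Proof of (1)

Work near $s$, on the graph $\Gamma(C_s)$. For $\ell\in\sigma$, write $\ell_e=\ell(\lambda_e)$. For a stable type $I$, put
$$\tau_I=\{(\ell,[c])\in\sigma\times N_{s,\mathbb R}:c_e\in\ell_eI_e\text{ for all }e\}.$$
Retain those $\tau_I$ that contain a point with $\ell$ in the interior of $\sigma$. Let $\Sigma$ be the set of their faces. We check the hypotheses of (F5). Write $(\partial h)_e=h_v-h_w$ for $e:v\to w$.

*Uniqueness.* Suppose $c$ and $c'=c+\partial h$ have stable types $I$ and $I'$ for the same $\ell$, with $h$ nonconstant. Let $W$ be the set on which $h$ is minimal. On edges $W\to W^c$ we have $c'_e<c_e$, and hence
$$\min I'_e+\tfrac12\le\max I_e-\tfrac12.$$
Then (9) for $(I',W)$ contradicts (9) for $(I,W^c)$. So $c=c'$.

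It follows that $\tau_I\cap\tau_{I'}$ is obtained from either cone by setting some $\ell_e$ to zero and some $c_e$ to endpoints. It is a face of both, so $\Sigma$ is a fan.

*Existence.* Let $\ell$ be interior, and let $c^0$ represent a class in $N_{s,\mathbb R}$. Let $\psi$ be the piecewise linear function interpolating $n^2/2$ at the integers. With $c=c^0+\partial h$, minimize
$$\sum_{\text{edges}}\delta_e\ell_e\,\psi(c_e/\ell_e)+\sum_v(\deg_vL_0-\theta_v)h_v .$$
This function is proper modulo constants, so a minimum exists.

At a minimum, the right derivative in the direction $1_W$ is nonnegative. This is (9) with $\ge$, for the smallest type of $c$. The sum $\sum\delta_e\min I_e$ over a cut is an integer, because $c$ is constant on the parallel edges coming from one component of the singular locus. Nondegeneracy therefore excludes equality.

*Finiteness and support.* For interior $\ell$, the map $\ell b:Y_{s,\mathbb R}\to N_{s,\mathbb R}$ is bijective, by (3) and Proposition 2. So we can write
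$$c_e/\ell_e=y_e+(\partial h)_e/\ell_e,\qquad y\in Y_{s,\mathbb R}.$$
Suppose $c$ has stable type. Applying (9) to single vertices and their complements bounds the divergence of the flow $\delta_e(\partial h)_e/\ell_e$, independently of $\ell$ and $I$. A gradient flow has no directed cycles, so the flow itself is uniformly bounded.

Thus a bounded set of $y$ gives only finitely many types, and each type gives a bounded set of $y$. Hence $\Sigma$ has finitely many $Y_s$-orbits. Passing to limits in $\ell$ shows that its support is exactly $\mathcal C$.

*The functor.* We show that $L_0\cdot A^{(\Sigma)}$ is the functor of stable sections. Let $\mu$ be the monodromy at a log point $t$.

Suppose all the $(\ell,\ell(\mu))$ lie in $\tau_I$. Normalize a representative $c$ of $\mu$ to have the prescribed values on a spanning tree of edges with $I_e$ a point. Then every $\ell(c)$ has type $I$, so $c$ has type $I$. Contracting the edges of length zero gives a stable type at $t$.

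Conversely, let $c$ represent $\mu$ on $\Gamma(C_t)$, with stable smallest type $I'$. For a local $\ell$, the cochain $\ell(c)$ has the same smallest type. The point $(\ell,\ell(\mu))$ lies in some $\tau_I$. Uniqueness on $\Gamma(C_t)$ gives $I'_e\subset I_e$ on its edges. So $c$, extended by zero, has type $I$.

The functor of stable sections is defined globally and commutes with base change. By (F5), it is étale locally a proper log smooth algebraic space, and hence it is one globally. Over the locus of smooth fibres, $N_t=Y_t=0$ and $A=G$. ∎

### Proof of (2)

Here every $\lambda_e$ equals $1$. By the spanning tree property, the stable cochain of any $\nu\in N_s$ is integral. It is a cocycle on the dual complex, so it defines a section $y$ of $\mathcal R$ with $b(y)=\nu$.

The class $L_0\cdot(L,\nu)$ is then the line bundle $L_0\otimes L\otimes L_y^{-1}$. Inequality (9) says precisely that this bundle is $\theta$-stable. By uniqueness, it is the only stable line bundle in its class.

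So every ray through a point $(1,\nu)$, $\nu\in N_s$, belongs to $\Sigma$. These rays define an open subspace $\mathcal N\subset\overline P_\theta$, strict and smooth over $S$. It represents the restriction of $L_0\cdot A$ to strict $S$-schemes. Taking $L_0$ as origin, $\mathcal N$ is a smooth separated group of finite type, with component group $N_s/b(Y_s)$. It is a scheme by Anantharaman's theorem.

A point over the fraction field extends to $\overline P_\theta$ by properness. The extension is a log morphism, because its generic point lies where the log structure is trivial. It therefore lies in $\mathcal N$. By [BLR, 7.1, Theorem 1], $\mathcal N$ is the Néron model. ∎

### Proof of (3)

*The modification.* At a geometric point $t$, the stable cochain determines sections of the monodromy torsor on the normalized components, up to a common constant. Trivialize the torsor at a point $x$ with $r$ branches. The sections become elements $h_1,\dots,h_r\in Q^{gp}$.

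Let $\epsilon_i\in\overline M_x$ be the class of $x_i$, so that $\sum\epsilon_i=\lambda$. The fibres of the dual cone of $\overline M_x$ over that of $Q$ are simplices, with one vertex for each branch. On each simplex, let $\varphi$ be the infimum of the affine functions with integral slopes that are at least $h_j$ at the $j$-th vertex for all $j$.

This construction commutes with changes of trivialization. It also commutes with restriction to faces, since a function on a face extends by taking the remaining slopes large.

Each difference $h_i-h_j$ lies between consecutive multiples of $\lambda$. After subtracting an integral combination of the $\epsilon_j$ and renumbering, we may assume
$$h_1\ge\dots\ge h_r\ge h_1-\lambda.$$
Then
$$\varphi=\min_i\varphi_i,\qquad \varphi_i=h_i+\sum_{j<i}\epsilon_j.$$
Indeed, each $\varphi_i$ dominates $h$ at the vertices. Conversely, on a simplex with $\lambda>0$, any competitor can be written $a+\sum n_j\epsilon_j$ with $h_r\le a<h_r+\lambda$. Let $i$ be the least index with $h_i\le a$. Then $n_j\ge1$ for $j<i$ and $n_j\ge0$ for $j\ge i$, so the competitor dominates $\varphi_i$.

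Thus $\varphi$ is a piecewise linear section, along $X_t$, of the $\overline M^{gp}$-torsor of our log line bundle. It extends near $t$ by (F2). Its domains of linearity define a log modification on which that torsor is trivial. On this modification the log line bundle is a line bundle.

Let $a_i$ lift $h_i-h_{i+1}$ for $i<r$, and let $a_r$ lift $\lambda+h_r-h_1$, with product $\lambda$. The monomials $z_i$ of the $\varphi_i$ satisfy $x_iz_i=a_iz_{i+1}$.

Treat the $a_i$ as independent variables. The fibre of these equations over $a=0$ is the reduced complete intersection $\{x_iz_i=0\}$, and the general fibre is a torus. Scaling $(x,a)$ shows that the family is flat with reduced fibres. It is therefore normal, and so is the toric modification in question. It is saturated over the base, so the equations persist under fs base change.

*Flatness.* Let $n$ be the normalization map of $X_s$. The cochains representing classes in $N_s$ form the group $H^0(X_s,n_*\mathbb Z/\mathbb Z)$. This is a direct sum over the connected components $\alpha$ of the singular locus. On each of these the edge length is a constant $\lambda_\alpha$. Hence
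$$\tau_I=\{(\ell,(c_\alpha)):\ell\in\sigma,\ c_\alpha\in\ell(\lambda_\alpha)\Pi_\alpha\}$$
for certain nonempty polytopes $\Pi_\alpha$.

Every face of $\tau_I$ therefore maps onto a face of $\sigma$. So the corresponding toric morphism is equidimensional [AK, Lemma 4.1]. Its source is Cohen–Macaulay, and its target is regular when $\overline M_s$ is free. It is then flat, and so is $\overline P_\theta\to S$. ∎

### Comparison with Chowdhury's condition

In the setting of [Ch], suppose the canonical bundle $K$ is ample, and take $H=K$. Her condition is that certain quantities $e_W(L+mK)$ be nonpositive for $m\gg0$. Expanding her formula by Riemann–Roch gives
$$e_W(L+mK)=\tfrac d2K^d\,(\kappa_W-\deg_WL)\,m^{2d-2}+O(m^{2d-3}),$$
where $\kappa_W$ depends on $L$ only through its total degree.

Her formula also gives $e_{W+W'}(L)=e_W(L)+e_{W'}(L-W)$ when $W$ and $W'$ have no common component. So $\theta_W=\kappa_W+\delta_W/2$ is additive, and is a stability parameter. Whenever it is nondegenerate, her semistability is our $\theta$-stability. Theorem B then supplies the proper moduli space and the quasistable models she asks for, with no hypothesis on the dual graph.

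## References

- [AK] D. Abramovich, K. Karu, *Weak semistable reduction in characteristic 0*, Invent. Math. 139 (2000).
- [AlK] A. Altman, S. Kleiman, *Compactifying the Picard scheme*, Adv. Math. 35 (1980).
- [AP] A. Abreu, M. Pacini, *The universal tropical Jacobian and the skeleton of the Esteves' universal Jacobian*, Proc. London Math. Soc. 120 (2020).
- [BHL] B. Bhatt, D. Halpern-Leistner, *Tannaka duality revisited*, Adv. Math. 316 (2017).
- [BLR] S. Bosch, W. Lütkebohmert, M. Raynaud, *Néron Models*, Springer, 1990.
- [BP] F. Binda, M. Porta, *GAGA problems for the Brauer group via derived geometry*, arXiv:2107.03914.
- [Cap1] L. Caporaso, *A compactification of the universal Picard variety over the moduli space of stable curves*, J. Amer. Math. Soc. 7 (1994).
- [Cap2] L. Caporaso, *Néron models and compactified Picard schemes over the moduli stack of stable curves*, Amer. J. Math. 130 (2008).
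- [Ch] A. Chowdhury, *Compactifying the relative Picard functor over degenerations of varieties*, arXiv:1608.07737.
- [Es] E. Esteves, *Compactifying the relative Jacobian over families of reduced curves*, Trans. Amer. Math. Soc. 353 (2001).
- [Ge] T. Geisser, *The affine part of the Picard scheme*, Compos. Math. 145 (2009).
- [HaL] U. Hartl, W. Lütkebohmert, *On rigid-analytic Picard varieties*, J. reine angew. Math. 528 (2000).
- [HL] D. Huybrechts, M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge, 2010.
- [Il] L. Illusie, *Logarithmic spaces (according to K. Kato)*, Barsotti Symposium in Algebraic Geometry, 1994.
- [Ka] T. Kajiwara, *Logarithmic compactifications of the generalized Jacobian variety*, J. Fac. Sci. Univ. Tokyo 40 (1993).
- [KKMS] G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, *Toroidal Embeddings I*, Lecture Notes in Math. 339, 1973.
- [KKN2] T. Kajiwara, K. Kato, C. Nakayama, *Logarithmic abelian varieties*, Nagoya Math. J. 189 (2008).
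- [KKN4] T. Kajiwara, K. Kato, C. Nakayama, *Logarithmic abelian varieties, Part IV: Proper models*, Nagoya Math. J. 219 (2015).
- [KKNp] T. Kajiwara, K. Kato, C. Nakayama, *Analytic log Picard varieties*, Nagoya Math. J. 191 (2008).
- [KM] A. Kresch, S. Mathur, *Formal GAGA for gerbes*, arXiv:2305.19114.
- [Li] S. Li, *On rigid varieties with projective reduction*, J. Algebraic Geom. 29 (2020).
- [MW] S. Molcho, J. Wise, *The logarithmic Picard group and its tropicalization*, Compos. Math. 158 (2022).
- [Og] A. Ogus, *Lectures on Logarithmic Algebraic Geometry*, Cambridge, 2018.
- [Ol] M. Olsson, *Semistable degenerations and period spaces for polarized K3 surfaces*, Duke Math. J. 125 (2004).
- [OS] T. Oda, C. S. Seshadri, *Compactifications of the generalized Jacobian variety*, Trans. Amer. Math. Soc. 253 (1979).
- [Si] C. Simpson, *Moduli of representations of the fundamental group of a smooth projective variety I*, Publ. Math. IHÉS 79 (1994).
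- [Ts] T. Tsuji, *Saturated morphisms of logarithmic schemes*, Tunis. J. Math. 1 (2019).
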